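\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\sW}{\mathsf W}
\newcommand{\sR}{\mathsf R}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sL}{\mathsf L}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Representations of the Quantum Frobenius Group\\
and Spin Ruijsenaars--Schneider $L$-operators}
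\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to annihilators, the irreducible representations of the
Arutyunov--Frolov $L$-operator algebra of the rational
Ruijsenaars--Schneider model. We show that the quantum Frobenius group has
the same ideals as the enveloping algebra of the mirabolic Lie algebra. Its
symplectic leaves are in bijection with its completely prime primitive
ideals, and for $N\ge3$ there are further primitive ideals. One explicit
$L$-operator realizes every primitive ideal and every finite-dimensional
representation of the quantum group. We obtain $N$ commuting Hamiltonians
in closed form, algebraically independent in every nonzero representation.
\end{abstract}

\section{Introduction}

The $R$-matrix quantization of the rational Ruijsenaars--Schneider (RS)
model \cite{R} goes back to Arutyunov and Frolov \cite{AF}. Their
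$L$-operator is a product $L=WP$, where $P$ consists of shift operators and
$W$ generates the quantum Frobenius group. They found one-dimensional
representations of this group, which give the spinless model. They also
suggested that its irreducible representations correspond to the symplectic
leaves of the classical group, and that the remaining representations lead
to spin models such as that of Krichever and Zabrodin \cite{KZ}.

The construction has since been extended to the elliptic \cite{ACF} and
hyperbolic \cite{AKO} models. Classical spin systems were obtained by
reduction in \cite{AF2,Resh}. The Krichever--Zabrodin model has recently
been quantized in the rational \cite{AH1}, trigonometric \cite{AHK} and
elliptic \cite{AH2} cases. Each of these quantizations supplies a
particular family of $L$-operators.

On the algebraic side, the closest work is that of Kalmykov \cite{K}. He
derives the constant form of the $R$-matrix, and a twist producing it, from
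Whittaker modules over the mirabolic Lie algebra. Primitive ideals have been
classified for the standard quantum groups \cite{HL,J}, and twisted
unipotent groups are studied in \cite{G2,BGe}. These results do not describe
the representations of the quantum Frobenius group, and to our knowledge the
question of \cite{AF} has remained open.

Our purpose is to answer it for all $N$, and thereby to pass from particular
representations of the rational $L$-operator algebra to all of them, up to
annihilators.

We begin with the classical group. Its symplectic leaves are labelled by an
integer $0\le m\le N-1$ and a conjugacy class of $m\times m$ matrices
(Theorem~\ref{leaves}). Scalar classes give the Krichever--Zabrodin Lax
matrices.

The main step is an isomorphism between the quantum Frobenius group and the
enveloping algebra $U(\fp)$ of the mirabolic Lie algebra, valid after
tensoring both with a simple algebra and inverting one element. It
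identifies their ideals (Theorem~\ref{ideals}). It follows that the leaves
correspond exactly to the completely prime primitive ideals
(Theorem~\ref{orbit}). The correspondence proposed in \cite{AF} thus holds
for $N=2$, while for $N\ge3$ it needs this restriction.

We then construct two matrices $\beta,\nu$ over $U(\fp)$ such that
$$
L=\Phi\,\beta^{-1}\nu\,\Phi^{-1}P
$$
satisfies the $L$-operator relations, where $\Phi$ is a matrix of Lagrange
polynomials. Every irreducible representation has the same annihilator as
one given by this formula (Theorem~\ref{reps}). The representation of
\cite{AF} comes from a character of $\fp$. Finally, we extend the
Ruijsenaars Hamiltonians to all representations (Theorem~\ref{hams}).

\section{Frobenius group and its symplectic leaves}

In this section we make the $r$-matrix constant and determine the leaves.
Throughout, $N\ge2$, the indices $i,j$ run from $1$ to $N$, and $a,b$ run
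from $1$ to $N-1$. Subscripts $1,2,\dots$ on matrices label tensor factors,
and $C$ is the permutation operator.

Let $e=(1,\dots,1)^t$, $Q=\operatorname{diag}(q_i)$, $q_{ij}=q_i-q_j$ and
$F_{ij}=E_{ii}-E_{ij}$, with the $q_i$ distinct. The Frobenius group
consists of the invertible matrices $W$ with $We=e$, and carries the bracket
$$
\{W_1,W_2\}=[r(q),W_1W_2],\qquad
r(q)=\sum_{i\ne j}\frac1{q_{ij}}F_{ij}\otimes F_{ji}.
$$

We identify a row $(f_1,\dots,f_N)$ with the polynomial
$\sum_k f_kz^{k-1}$. The rows of a matrix $X$ are then polynomials $X_i(z)$,
which form a column $X(z)$. Matrices act on polynomials from the right, and
their tensor products act on polynomials in several variables. Define
matrices $\mathsf r$ and $\Phi$ by
$$
f\cdot\mathsf r=\partial f=\frac{f(z,w)-f(w,z)}{z-w},\qquad
\Phi_i(z)=\prod_{j\ne i}(z-q_j).
$$
Put $v=(0,\dots,0,1)^t$ and $\Lambda=\sum_aE_{a,a+1}$, and let
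$\pi=(\delta_{ai})$ be the $(N-1)\times N$ matrix deleting the last row. Then
\begin{equation}\label{gauge}
r(q)\Phi_1\Phi_2=\Phi_1\Phi_2\mathsf r,\qquad \Phi v=e,\qquad
\pi\Phi^{-1}Q\Phi=\pi\Lambda .
\end{equation}
Indeed, the row $(i,j)$ of either side of the first identity is
$-q_{ij}\prod_{k\ne i,j}(z-q_k)(w-q_k)$. The last identity holds because
$(z-q_i)\Phi_i(z)$ is independent of $i$. This form of the $r$-matrix is
known \cite{EH,K,AH1}. In terms of $\sW=\Phi^{-1}W\Phi$ the group becomes
$F=\{g:gv=v\}$, with the bracket $[\mathsf r,\sW_1\sW_2]$.

Let $\fp=\fp_N$ be the mirabolic Lie algebra, with basis $A_{ai}$ and
relations
\begin{equation}\label{p}
[A_{ai},A_{bj}]=\delta_{ib}A_{aj}-\delta_{aj}A_{bi}.
\end{equation}
Its dual consists of the $(N-1)\times N$ matrices $A=\pi f$. The coadjoint
orbits are the orbits of the action $\pi f\mapsto\pi gfg^{-1}$ of $F$, and
$\{A_{ai},\cdot\}$ is the vector field of $E_{ia}$.

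Let $x(z)$ be the column of signed maximal minors of $z\pi-A$, with $x_N(z)$
monic, and let $x=x(A)$ be its matrix of coefficients. The map
$A\mapsto x(A)$ is equivariant for left multiplication, and
$x(\pi\Lambda)=1$. If $x$ is invertible, then $Ax(z)=z\pi x(z)$ gives
$A=\pi x\Lambda x^{-1}$. Hence $x$ identifies the dense orbit
$O=\{\det x\ne0\}$ with $F$. Moreover,
\begin{equation}\label{clx}
\{A_{ai},x\}=E_{ia}x,\qquad \{x_1,x_2\}=-x_1x_2\mathsf r .
\end{equation}
The first formula expresses equivariance. The second is the leading term of
(\ref{ex}), which is proved independently below.

Given $W$, put $f=Q-WQW^{-1}$ and let $K$ be the span of
$e,fe,f^2e,\dots$. Let $m=N-\dim K$, and let $\omega$ be the conjugacy class
of the operator induced by $f$ on $\C^N/K$.

\begin{theorem}\label{leaves}
The symplectic leaves of the Frobenius group are the level sets of
$(m,\omega)$. Every pair with $0\le m\le N-1$ occurs, and its leaf has
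dimension
\begin{equation}\label{dim}
\dim\omega+N(N-1)-m(m+1).
\end{equation}
\end{theorem}

\noindent{\it Proof.}
Equip $F\times F$ with the product of the bracket (\ref{clx}) for $X$ and
the group bracket for $\sW$. Then $X'=X\sW$ has the same bracket as $X$. So
$A=\pi X\Lambda X^{-1}$ and $A'=\pi X'\Lambda X'^{-1}$ both have the
Lie--Poisson bracket of $\fp^*$, and
$\{A_{ai},X'\}=E_{ia}X'=\{A'_{ai},X'\}$. It follows that $S=A-A'$ commutes
with $A'$ and has the Lie--Poisson bracket too.

Thus $(X,\sW)\mapsto(A',S)$ is a Poisson isomorphism of $F\times F$ onto the
open subset $\{A'+S\in O\}$ of $O\times\fp^*$. For a coadjoint orbit
$\Omega$, this subset meets $O\times\Omega$ in a nonempty Zariski open,
hence connected, set. These sets are its leaves. Taking $X=1$, we see that
the leaves of $F$ are the sets
$\{\pi(\Lambda-\sW\Lambda\sW^{-1})\in\Omega\}$, of dimension $\dim\Omega$.

By (\ref{gauge}), it remains to classify matrices $f$ modulo addition of
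matrices $e\xi$, with $\xi$ a row, and conjugation fixing $e$. These
operations preserve $(m,\omega)$. As $e$ is cyclic in $K$, a suitable $\xi$
gives $f|_K$ any prescribed characteristic polynomial. Choose one prime to
that of $\omega$. Then $K$ has an invariant complement, so $(m,\omega)$ is a
complete invariant. Put $\ell=N-m$. The choice of $K\ni e$ and of $f$ modulo
$e\xi$ involves $(\ell-1)m+\ell N+\dim\omega-N$ parameters, which is
(\ref{dim}). \hfill$\square$

\medskip
For example, let $m=N-\ell$ and $\omega=\{-\gamma\cdot1\}$. Then the columns
of $(Q+\gamma)W-WQ$ lie in the $\ell$-dimensional space $K$. For generic $q$
the matrix $L=WP$, with $P$ diagonal, therefore has the
Krichever--Zabrodin form
$L_{ij}=\sum_{\alpha=1}^{\ell}a_i^\alpha c_j^\alpha/(q_{ij}+\gamma)$.
For $\ell=1$ the leaf is the point used in \cite{AF}.

\section{Quantum Frobenius group and the enveloping algebra}

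In this section we quantize the isomorphism used in the last proof. We set
$\hbar=1$, which for $\hbar\neq0$ is a rescaling of the $q_i$.

Let $\cQ$ be the ring $\C[q_1,\dots,q_N]$ with all $q_{ij}+n$, $i\ne j$,
$n\in\mathbb Z$, inverted. Let $\cD$ be generated by $\cQ$ and the shifts
$P_j^{\pm1}$, where $P_j=e^{-\partial/\partial q_j}$, and put
$P=\operatorname{diag}(P_j)$. The matrices of \cite{AF} are
$$
R=1+r(q),\qquad
\bar R_{12}^{-1}=1-\sum_{i\ne j}\frac1{q_{ij}}F_{ij}\otimes E_{jj}.
$$
The \emph{$L$-operator algebra} $\cL$ is generated by $\cD$ and the entries
of mutually inverse matrices $W^{\pm1}$, which commute with $\cQ$ and satisfy
$$
We=e,\qquad R_{12}W_2W_1=W_1W_2R_{12},\qquad
W_1P_2\bar R_{12}^{-1}=P_2\bar R_{12}^{-1}W_1 .
$$
It is shown in \cite{AF} that $L=WP$ then obeys
\begin{equation}\label{LL}
L_1\bar R_{21}^{-1}L_2\bar R_{12}^{-1}R_{12}
=R_{12}L_2\bar R_{12}^{-1}L_1\bar R_{21}^{-1}.
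\end{equation}

For $i\ne j$, the polynomial $\Phi_i-(\Phi_i-\Phi_j)/q_{ij}$ is $\Phi_i$
with $q_j$ replaced by $q_j+1$. Since $\Phi_j$ does not contain $q_j$, this
means that
\begin{equation}\label{PhiP}
P_2\bar R_{12}^{-1}=\Phi_1P_2\Phi_1^{-1}.
\end{equation}
So $\sW=\Phi^{-1}W\Phi$ commutes with $\cD$, and $\cL=\cD\otimes\cF$. Here
the \emph{quantum Frobenius group} $\cF$ is generated by $\sW^{\pm1}$ with
the relations
\begin{equation}\label{RWW}
\sW v=v,\qquad \sR\sW_2\sW_1=\sW_1\sW_2\sR,\qquad \sR=1+\mathsf r .
\end{equation}

Let $\cU=U(\fp)$. The quantum analogue of $x$ is given by Capelli minors,
cf.\ \cite{Mol}. Take Grassmann variables $\xi_i$ and put
$\eta_a(z)=\sum_i(z\delta_{ai}-A_{ai})\xi_i$. By (\ref{p}),
$\eta_a(z)\eta_b(z-1)=-\eta_b(z)\eta_a(z-1)$. Define the \emph{Capelli
matrix} $X$ by
$$
\xi_i\,\eta_1(z-1)\cdots\eta_{N-1}(z-N+1)=X_i(z)\,\xi_N\xi_1\cdots\xi_{N-1}.
$$
The product of the $\eta$'s is alternating in their indices, so it is killed
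by left multiplication by $\eta_a(z)$. The derivation
$\ad A_{ai}+\xi_a\partial/\partial\xi_i$ takes $\eta_b$ to
$\delta_{ib}\eta_a$. These two facts give
\begin{equation}\label{ker}
AX(z)=z\pi X(z),\qquad [A_{ai},X_j(z)]=\delta_{ij}X_a(z).
\end{equation}
We have $Xv=v$. The entry $X_{ik}$ has degree at most $N-k$, and its symbol
in that degree is $x_{ik}$. As $\det x\ne0$, taking symbols excludes any
linear relation between the columns of $X$. So $X$ is invertible over the
skew field of fractions of $\cU$.

Call a matrix $X$ over an algebra $B$ an \emph{exchange matrix} if it is
invertible, $Xv=v$, and $X_2X_1=X_1X_2\sR$. The last relation reads
\begin{equation}\label{ex}
(z-w)X_j(w)X_i(z)+X_i(w)X_j(z)=(z-w+1)X_i(z)X_j(w).
\end{equation}

\begin{lemma}\label{dict}
Taking the Capelli matrix is a bijection from the homomorphisms $\cU\to B$
for which this matrix is invertible onto the exchange matrices over $B$. Its
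inverse is given by $A=\pi X\Lambda X^{-1}$.
\end{lemma}

\noindent{\it Proof.}
Let $X$ be invertible with $Xv=v$. The first equation (\ref{ker}) is then
equivalent to $A=\pi X\Lambda X^{-1}$. Assume it. If a polynomial column $Z$
satisfies $(z\pi-A)Z=0$, then $\pi(z-\Lambda)X^{-1}Z=0$. Hence $Z=X(z)c(z)$
with $c\in B[z]$. Now fix $j$, work over $B[w]$, and let $Z_i$ be the left
side of (\ref{ex}). We find
\begin{equation}\label{aux}
\bigl((z\pi-A)Z\bigr)_a=
(w-z)\sum_i\bigl([A_{ai},X_j(w)]-\delta_{ij}X_a(w)\bigr)X_i(z).
\end{equation}

For a Capelli matrix this vanishes, so $Z_i=X_i(z)c(z,w)$. Take $i=N$, where
$X_N(z)$ is monic. The top power of $z$ and the value at $z=w$ give
$c=(z-w+1)X_j(w)$. This is (\ref{ex}).

Conversely, for an exchange matrix the left side of (\ref{aux}) vanishes by
(\ref{ex}). Invertibility of $X$ then yields the second equation
(\ref{ker}). Commuting $A_{bj}$ with the first equation gives
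$$
\sum_i\bigl([A_{bj},A_{ai}]-\delta_{ja}A_{bi}+\delta_{bi}A_{aj}\bigr)X_i(z)=0,
$$
whence (\ref{p}). The Capelli matrix of $A$ has the form $X(z)c(z)$, and
comparison of the last rows gives $c=1$. \hfill$\square$

\medskip
In particular, (\ref{ex}) holds in $\cU$. We next introduce quantum minors.
The matrix $\sR C$ acts on polynomials as
$\sigma f(z,w)=f(w,z)+\partial f(z,w)$. It is an involution, and by the
Yang--Baxter equation its copies generate an action of the symmetric group
on polynomials in $z_1,\dots,z_k$. The sign component of this action is
\begin{equation}\label{sign}
\Pi_k\,\mathrm{Sym}_k,\qquad \Pi_k=\prod_{s<t}(z_s-z_t-1),
\end{equation}
where $\mathrm{Sym}_k$ consists of the symmetric polynomials of degree at
most $N-k$ in each variable. Indeed, $\sigma$ is linear over symmetric
polynomials and changes the sign of $z-w-1$. Conversely, the top homogeneous
part of a vector of the sign component is antisymmetric, so we can subtract
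an element of (\ref{sign}) and use induction on the degree.

Since $CX_1X_2=X_1X_2\sR C$, we can define
$\Delta_k\in\cU\otimes\mathrm{Sym}_k$ by
\begin{equation}\label{minor}
\sum_{\tau\in S_k}\operatorname{sgn}(\tau)\,
X_{\tau(1)}(z_1)\cdots X_{\tau(k)}(z_k)=\Pi_k\,\Delta_k(z).
\end{equation}
The element $\Delta=\Delta_N$ does not depend on $z$. It is nonzero, because
$X$ is invertible over the skew field. By (\ref{ker}),
$[A_{ai},\Delta]=\delta_{ai}\Delta$. So $\Delta$ is normal, and
\begin{equation}\label{shift}
\Delta X=X\mathsf T\Delta ,
\end{equation}
where $\mathsf T$ is the unipotent matrix of the shift $z\mapsto z+1$. We put
$\cO=\cU[\Delta^{-1}]$.

\begin{lemma}\label{simple}
The image of $X$ under a homomorphism $\cU\to B$ is invertible if and only
if that of $\Delta$ is. The algebra $\cO$ is simple, with centre $\C$.
\end{lemma}

Simplicity of one-sided twists of general algebraic groups is treated in
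\cite{G3}. We give a direct argument for our case.

\medskip\noindent{\it Proof.}
In (\ref{minor}) with $k=N$, substitute numbers for $z_1,\dots,z_{N-1}$. The
resulting polynomials $\Pi_N$ in $z_N$ span all polynomials of degree less
than $N$. Hence $\widehat XX=\Delta\cdot1$, where the entries of
$\widehat X$ are polynomials in those of $X$. So
$X^{-1}=\Delta^{-1}\widehat X$ is defined over $\cO$.

Conversely, let $X$ be invertible over $B$. Multiplying (\ref{minor}) by the
inverse of the tensor product of $N$ copies of $X$ gives $\Delta u=1$, with
$u$ a polynomial in the entries of $X^{-1}$. By (\ref{shift}),
$\Delta u=u'\Delta$ for some $u'$. So $\Delta$ is invertible.

A central element of $\cO$ is $u\Delta^{-s}$, where $u\in\cU$ is a
semi-invariant of the same weight as $\Delta^s$. If $u\ne0$, the ratio of
the symbols of $u$ and $\Delta^s$ is $F$-invariant, hence a constant $c$.
Then $u-c\Delta^s$ has the same weight and smaller degree, so it vanishes by
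the same argument.

The adjoint action of $\fp$ on $\cO$ is locally finite and integrates to the
group. A nonzero ideal therefore contains an irreducible rational
$GL_{N-1}$-module $V$, on which the $A_{aN}$ act trivially. The upper left
$(N-1)\times(N-1)$ block $X^\circ$ of $X$ is invertible, and by (\ref{ker})
its columns transform in the vector representation. The module $V^*$ is a
summand of some $(\C^{N-1})^{\otimes n}\otimes\det^{-s}$. So there is a
nonzero row $u$, with entries in $V$, for which
$u\,(X^\circ)^{\otimes n}\Delta^{-s}$ has invariant entries. This row is
nonzero, so the ideal contains a nonzero scalar. \hfill$\square$

\medskip
We shall use three standard facts.
\begin{enumerate}
\item[(i)] If $\delta$ is not a zero divisor and $\ad\delta$ is locally
nilpotent, then the powers of $\delta$ form an Ore set, and inverting them
preserves the Gelfand--Kirillov (GK) dimension \cite[Ch.~4]{KL}. If the
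algebra is Noetherian, the ideals of the localization correspond to the
ideals modulo which $\delta$ is not a zero divisor \cite[Ch.~10]{GW}.

\item[(ii)] In a Noetherian $\C$-algebra of countable dimension, a locally
closed prime ideal is primitive. A primitive ideal is rational, that is, the
ring of fractions of the quotient has centre $\C$ \cite[II.7]{BG}. In the
enveloping algebra of a finite-dimensional Lie algebra these three
properties are equivalent \cite{Mo1,BG}.

\item[(iii)] Let $\mathcal S$ be $\cO$, $\cD$, or a Weyl algebra with one
coordinate inverted. It is simple with centre $\C$. (For $\cD$, use
commutators with the $q_i$ and then finite differences.) So the ideals of
$\mathcal S\otimes B$ are the $\mathcal S\otimes I$. If $B$ is prime
Noetherian, the rings of fractions of $B$ and $\mathcal S\otimes B$ have the
same Goldie rank and the same centre.
\end{enumerate}
To see the last assertion, note that $\mathcal S\otimes B$ is Noetherian, or
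a domain, whenever $B$ is, as one sees from leading terms. If $B$ has the
ring of fractions $\mathrm{Mat}_r(D)$, with $D$ a skew field, then
$\mathcal S\otimes D$ is a Noetherian domain, so the rank is again $r$. For
a central fraction $\zeta$, the elements $u$ with
$u\zeta\in\mathcal S\otimes B$ form a nonzero ideal. This ideal contains a
regular element $u\in B$. Then $u\zeta$ commutes with $\mathcal S$, so it
lies in $B$.

Now let $\cC=\cO\otimes\cU$, and denote the generators of its two factors by
$A'$ and $S$. Put $A=A'+S$. Let $X',X$ be the Capelli matrices of $A',A$,
and let $\Delta',\delta$ be the corresponding values of $\Delta$.

\begin{theorem}\label{ideals}
The powers of $\delta$ form an Ore set, and $\sW=X^{-1}X'$ defines an
isomorphism
\begin{equation}\label{iso}
\cO\otimes\cF\;\cong\;(\cO\otimes\cU)[\delta^{-1}],
\end{equation}
in which the factor $\cO$ on the left is generated by $A$ and $\delta^{-1}$.
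The rule $\cO\otimes I^\sharp=(\cO\otimes I)[\delta^{-1}]$ is a bijection
from the ideals of $\cU$ onto those of $\cF$. It preserves inclusions,
products, primeness and primitivity, as well as the Goldie rank and GK
dimension of the quotient. The ideals of $\cL$ are the $\cD\otimes I^\sharp$,
and such an ideal is primitive if and only if $I$ is.
\end{theorem}

\noindent{\it Proof.}
Filter $\cC$ by the degree in $A'$. The leading term of $\delta$ is the
symbol of $\Delta'$, which is invertible in the associated graded algebra.
Hence $\delta$ is not a zero divisor in $\cO\otimes\cU/I$ for any ideal $I$.

Work in the skew field of fractions of $\cC$, where $X$ is invertible. By
(\ref{ker}), $[A_{ai},X]=E_{ia}X$ and $[A_{ai},X']=E_{ia}X'$. So
$\sW=X^{-1}X'$ commutes with $A$, and hence with $X$ and $\delta$. The
exchange relations for $X$ and $X'=X\sW$ now give (\ref{RWW}).

The operator $\ad\delta$ is nilpotent on $A$, since
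$[\delta,A]=-\pi\delta$. It is nilpotent on $X'=X\sW$ by (\ref{shift}). It
kills $\Delta'$, since $\delta^{-1}\Delta'$ commutes with $A$. The entries
of $A$ and $X'$, together with $\Delta'^{-1}$, generate $\cC$, because
$A'=\pi X'\Lambda\Delta'^{-1}\widehat X'$. So (i) applies, and we have a
homomorphism from the left side of (\ref{iso}) to the right side.

For the inverse, start from $\cO\otimes\cF$ and put $X'=X\sW$. By
(\ref{RWW}) this is an exchange matrix. By Lemmas~\ref{dict} and
\ref{simple} it defines a homomorphism from $\cO$, with generators $A'$.
Both $[A_{ai},X']$ and $[A'_{ai},X']$ equal $E_{ia}X'$. So $S=A-A'$ commutes
with $X'$ and $A'$, and therefore satisfies (\ref{p}). We obtain a
homomorphism $\cC\to\cO\otimes\cF$ which takes $\delta$ to the unit
$\Delta$. The two homomorphisms are mutually inverse on generators.

By (\ref{iso}), $\cF$ is a Noetherian domain, and so is $\cL$. Facts (i) and
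(iii) and the first paragraph give the bijection of ideals. It preserves
inclusions and products, and
$$
\cO\otimes\cF/I^\sharp\cong(\cO\otimes\cU/I)[\delta^{-1}].
$$
Tensoring with $\cO$ adds $\dim\fp$ to the GK dimension, by (i) and the
Poincar\'e--Birkhoff--Witt theorem. So the GK dimensions agree. By (iii),
Goldie rank and rationality are preserved, for $\cF$ and for $\cL$. Local
closedness depends only on inclusions of primes, so (ii) gives the
statements about primitivity. \hfill$\square$

\section{Primitive ideals and the orbit method}

In this section we list the primitive ideals and compare them with the
leaves. We write $S_{ai}$ for the generators of $\cU$. Let $\fn$ be spanned
by the $S_{ai}$ with $a<i$, and $\fb$ by those with $a\ge i$. A character
$\chi$ of $\fn$ is determined by the numbers $\chi_a=\chi(S_{a,a+1})$.

A $\fp$-module has \emph{type $\chi$} if the action of $\fn$, shifted by
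$-\chi$, is locally nilpotent. We call it \emph{admissible} if it has a type
$\chi$ with all $\chi_a\ne1$. Finite-dimensional modules have type $0$,
because $\fn$ raises the eigenvalues of $h=\sum_a(N-a)S_{aa}$.

The next lemma is the familiar descent for mirabolic groups \cite{BZ}, in
the form appropriate to enveloping algebras, cf.\ \cite{Mo2}.

\begin{lemma}\label{descent}
The primitive ideals of $\cU$ are in bijection with the pairs $(m,J)$, where
$0\le m\le N-1$ and $J$ is a primitive ideal of $U(\gl_m)$. The ideal
$I(m,J)$ has the Goldie rank of $J$, and
$$
\operatorname{GKdim}\cU/I(m,J)=\operatorname{GKdim}U(\gl_m)/J+N(N-1)-m(m+1).
$$
Each $I(m,J)$ is the annihilator of an admissible irreducible module.
\end{lemma}

\noindent{\it Proof.}
Put $n=N-1$ and $y_a=S_{aN}$. The primitive ideals containing all $y_a$ are
those of $U(\gl_n)$, and give $m=n$. Any other primitive ideal contains no
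power of $y_n$. Otherwise, by $\gl_n$-invariance, it would contain a power
of the ideal generated by the $y_a$.

The operator $\ad y_n$ is locally nilpotent. In $\cU[y_n^{-1}]$ put
$p_b=y_n^{-1}S_{nb}$ and $u_a=\sum_bS_{ab}y_b$. For $a,b<n$ put
$$
\tilde S_{ab}=S_{ab}-y_ap_b,\qquad \tilde S_{an}=u_a-y_ay_n^{-1}u_n .
$$
From (\ref{p}) we get $[p_a,y_b]=\delta_{ab}$, $[p_a,p_b]=0$,
$[u_a,y_b]=y_ay_b$ and $[u_a,u_b]=0$. For $a<n$ and $b,c\le n$ we also get
$$
[S_{ab}-y_ap_b,\;p_c]=\delta_{bn}\,y_n^{-1}(S_{ac}-y_ap_c).
$$
It follows that the $\tilde S$ commute with all $y$ and $p$, and satisfy the
relations of $\fp_n$. Let $\mathcal W$ be the Weyl algebra of $y,p$ with
$y_n$ inverted. We obtain a surjection
$\mathcal W\otimes U(\fp_n)\to\cU[y_n^{-1}]$. Both sides are domains of GK
dimension $n(n+1)$, so it is an isomorphism. By (i)--(iii), the remaining
primitive ideals of $\cU$ correspond to those of $U(\fp_n)$, with the same
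Goldie rank and with the GK dimension increased by $2n$. Induction on $N$,
starting from $\fp_1=0$, gives the classification.

We claim that every primitive ideal is the annihilator of an irreducible
module containing an eigenvector of $\fn$. For $m=n$ this is Duflo's theorem
\cite{Du}, by which every primitive ideal of $U(\gl_n)$ is the annihilator
of an irreducible highest weight module. For $m<n$, take such a module $M'$
for $\fp_n$. Let $V$ be the irreducible $\mathcal W$-module generated by a
vector $v_0$ with $y_av_0=\delta_{an}v_0$. As $y_n-1$ is locally nilpotent
on $V$, the module $V\otimes M'$ remains irreducible over $\cU$. On
$v_0\otimes M'$ we have $S_{ab}=\tilde S_{ab}$ for $a<b$, and the $y_a$ act
by scalars. This proves the claim.

Since $\ad\fn$ is locally nilpotent on $\cU$, such a module has a type
$\chi$. The diagonal torus of the adjoint group preserves every ideal and
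rescales the $\chi_a$ independently, so we can arrange that $\chi_a\ne1$.
\hfill$\square$

\medskip
For $\gl_m$ the Dixmier map $\omega\mapsto J_\omega$ is a bijection from the
conjugacy classes of matrices onto the completely prime primitive ideals,
that is, those of Goldie rank one. It satisfies
$\operatorname{GKdim}U(\gl_m)/J_\omega=\dim\omega$. This is due to Borho
\cite{Bo}, Borho and Jantzen \cite{BJ}, and M{\oe}glin \cite{Mo2}. Combining
it with Theorems~\ref{leaves} and \ref{ideals} and Lemma~\ref{descent}, we
arrive at the following.

\begin{theorem}\label{orbit}
The primitive ideals of the quantum Frobenius group are the $I(m,J)^\sharp$.
The map $(m,\omega)\mapsto I(m,J_\omega)^\sharp$ is a bijection from the
symplectic leaves onto the completely prime primitive ideals. The GK
dimension of the quotient equals the dimension of the leaf. This map reaches
all primitive ideals if and only if $N=2$.
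\end{theorem}

The last assertion holds because $U(\gl_m)$ has primitive ideals of Goldie
rank greater than one exactly when $m\ge2$.

\section{Representations of the $L$-operator algebra}

In this section we realize the ideals by explicit $L$-operators. Define
polynomials with coefficients in $\cU$ by
\begin{align}
\beta_1&=1, & \beta_{a+1}&=(z-N+a)\beta_a-\sum_{i\le a}S_{ai}\beta_i,
\label{beta}\\
\nu_N&=\prod_a(z-a), & (z-N+a)\nu_a&=\nu_{a+1}-\sum_{i>a}S_{ai}\nu_i .
\label{nu}
\end{align}
By descending induction, $\nu_i$ is a polynomial divisible by
$\prod_{a<i}(z-N+a)$. Let $\beta,\nu$ be the matrices with these rows. The
matrix $\beta$ is lower unitriangular, so $\beta^{-1}\nu$ has entries in
$\cU$.

\begin{theorem}\label{reps}
Let $M$ be an admissible $\fp$-module.
\begin{enumerate}
\item[\rm(a)] The formula $\sW=\beta^{-1}\nu$ defines a representation
$M^\sharp$ of $\cF$ on the space $M$. It has the same invariant subspaces as
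$M$, and $\Ann M^\sharp=(\Ann M)^\sharp$.
\item[\rm(b)] The operator $L=\Phi\beta^{-1}\nu\Phi^{-1}P$ on $\cQ\otimes M$
satisfies {\rm(\ref{LL})}. This representation of $\cL$ is irreducible if
$M$ is. Every irreducible representation of $\cL$, or of $\cF$, has the same
annihilator as one obtained from an irreducible admissible $M$.
\item[\rm(c)] The functor $M\mapsto M^\sharp$ is an equivalence between the
finite-dimensional representations of $\fp$ and of $\cF$. In particular, the
irreducible ones are given by those of $\gl_{N-1}$.
\end{enumerate}
\end{theorem}

For example, take the character $S_{ai}=-\gamma\delta_{ai}$. Then
$\beta_i(z)=\nu_i(z+\gamma)$, so $\sW$ is the shift $z\mapsto z-\gamma$, and
$$
W_{ij}=\frac{\Phi_i(q_j-\gamma)}{\Phi_j(q_j)}
=\frac{\prod_{k\ne i}(q_{kj}+\gamma)}{\prod_{k\ne j}q_{kj}} .
$$
This is the representation of \cite{AF}.

For the proof we need Whittaker modules. Let $\varphi$ be a character of
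$\fn$ with all $\varphi_a\ne0$. In a module of type $\varphi$, we write
$\Wh$ for the space of eigenvectors of $\fn$. Every nonzero submodule meets
$\Wh$. Let $\cK_\varphi=U(\fb)1_\varphi$ be the module induced from
$\varphi$, and let $\epsilon:\cK_\varphi\to\C$ be the augmentation of
$U(\fb)$. The first part of the next lemma is essentially Kalmykov's
mirabolic version \cite{K} of a theorem of Kostant \cite{Ko}. We include a
proof in our conventions.

\begin{lemma}\label{whit}
\begin{enumerate}
\item[\rm(a)] The module $\cK_\varphi$ is irreducible, and its endomorphisms
are scalars. For a module $M$ of any type, the map $\theta=\epsilon\otimes1$
is a bijection from $\Wh(\cK_\varphi\otimes M)$ to $M$.
\item[\rm(b)] On any module of type $\varphi$, the minor $\Delta_k(z)$ acts
on $\Wh$ as a nonzero constant $c_k$, and $\Delta_k(0)-c_k$ is locally
nilpotent. In particular, $\Delta$ is invertible.
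\end{enumerate}
\end{lemma}

\noindent{\it Proof.}
Give the generator with indices $(a,i)$ the degree $1+a-i$. The associated
graded space of $\cK_\varphi$ consists of the polynomials on the set of
matrices $A$ with $A_{a,a+1}=\varphi_a$ and $A_{ai}=0$ for $i>a+1$. The
shifted action of a generator $(a,i)$ of $\fn$ lowers the degree by at least
$i-a$, and induces the coadjoint action on these polynomials.

On this set, the equation $Ax(z)=z\pi x(z)$ shows that $x(A)$ is lower
triangular, with the fixed diagonal entries $\varphi_i\cdots\varphi_{N-1}$.
So the set is a single orbit of the lower unitriangular group, and the
invariant polynomials are constant. Hence $\Wh(\cK_\varphi)=\C1_\varphi$,
which proves the first sentence of (a).

Using the shifted action, send $y\in\cK_\varphi$ to the functional
$u\mapsto\epsilon(uy)$ on $U(\fn)$. This map is $\fn$-equivariant. It is
injective on $\Wh$, hence injective. Grade $U(\fn)$ by the height $i-a$.
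Vectors of degree at most $s$ go to functionals vanishing in heights above
$s$. These two spaces have equal dimensions, because $\fb$ has $N-j$
generators of degree $j$, and $\fn$ has $N-j$ generators of height $j$. So
$\cK_\varphi$ is identified with the regular functions on the unipotent
group of $\fn$, and $\epsilon$ with evaluation at the identity. An
equivariant $M$-valued function on the group is determined by its value at
the identity, which is arbitrary. This proves (a).

The entry $X_{ik}$ has ordinary degree at most $N-k$ and $h$-weight $N-i$,
so its new degree is at most $i-k$. If each $z_s$ has degree one, it follows
from (\ref{minor}) that $\Delta_k(z)$ has degree at most zero. Therefore
$\Delta_k(z)1_\varphi=c_k1_\varphi$. Taking symbols gives
$c_k=\pm\prod_{i\le k}(\varphi_i\cdots\varphi_{N-1})\ne0$. The same formula
holds on every vector of $\Wh$.

By (\ref{ker}), $\Delta_k$ commutes with $\fn$. Consequently, if a vector is
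killed by all products of $s$ shifted elements of $\fn$, its image under
$\Delta_k(0)-c_k$ is killed by all products of $s-1$ of them. This gives
local nilpotence. \hfill$\square$

\medskip\noindent{\it Proof of Theorem~\ref{reps}.}
Let $M$ have type $\chi$. Let $\psi$ be the character with all $\psi_a=1$,
and put $\varphi=\psi-\chi$, so that all $\varphi_a\ne0$. By
Lemma~\ref{whit}, $\cM=\cK_\varphi\otimes M$ is a $\cC$-module. It has type
$\psi$ with respect to $A=A'+S$, so $\delta$ is invertible on it. By
(\ref{iso}), $\cF$ acts on $\cM$ and commutes with $A$. Hence it acts on
$\Wh(\cM)$, which $\theta$ identifies with $M$.

Let us compute this action. The map $\theta$ commutes with $S$, and
$\theta A'_{ai}=0$ for $i\le a$. Take $y\in\Wh(\cM)$ and put
$b_i=\theta(X_i(z)y)$, $n_i=\theta(X'_i(z)y)$. By (\ref{ker}),
\begin{align*}
\theta(A_{ai}X_i(z)y)&=
\begin{cases}S_{ai}b_i,& i\le a,\\ \delta_{i,a+1}b_i+b_a,& i>a,\end{cases}\\
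\theta(A'_{ai}X'_i(z)y)&=
\begin{cases}0,& i\le a,\\ (\delta_{i,a+1}-S_{ai})n_i+n_a,& i>a.\end{cases}
\end{align*}
Summing over $i$, we find that the $b_i$ satisfy the recursion (\ref{beta})
and the $n_i$ satisfy (\ref{nu}).

Both $X_N(z)$ and $\beta_N(z)$ are monic of degree $N-1$, so
$b_1=\theta y$. The polynomial $X'_N(z)$ has $h$-weight zero. It is
therefore congruent modulo $\fb\,\cU$ to its value $\prod_a(z-a)$ at $A'=0$,
and $n_N=\nu_N\theta y$. Thus $b_i=\beta_i\theta y$ and $n_i=\nu_i\theta y$.
Now apply $\theta$ to $X'_{ik}y=\sum_jX_{ij}(\sW_{jk}y)$, where
$\sW_{jk}y\in\Wh(\cM)$. This gives $\nu=\beta\sW$ on $M$.

A $\fp$-submodule of $M$ is admissible, so it is invariant under $\cF$.
Conversely, let $Z\subset\Wh(\cM)$ be invariant under $\cF$. The natural map
$\cK_\psi\otimes Z\to\cM$ is a map of $\cO\otimes\cF$-modules. It is
injective on $\Wh$, hence injective. Its image is a $\cC$-submodule, so by
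Lemma~\ref{whit}(a) it equals $\cK_\varphi\otimes M'$ for a $\fp$-submodule
$M'$. Passing to $\Wh$ gives $\theta Z=M'$.

For $Z=\Wh(\cM)$ we obtain
$\cK_\varphi\otimes M\cong\cK_\psi\otimes M^\sharp$. The annihilator of this
module is $\cO\otimes\Ann M$ in $\cC$, and $\cO\otimes\Ann M^\sharp$ in
$\cO\otimes\cF$. This proves (a).

The $\cD$-module $\cQ$ is irreducible and its endomorphisms are scalars. So
(b) follows from (a), Theorem~\ref{ideals} and Lemma~\ref{descent}.

For (c), applying (a) to graphs of linear maps shows that the functor is
fully faithful. Its image is closed under direct sums and subquotients. Let
$Z$ be a finite-dimensional $\cF$-module, with annihilator $I^\sharp$. Then
$M=\cU/I$ has GK dimension zero, so it is finite-dimensional. By (a),
$M^\sharp$ is a faithful $\cF/I^\sharp$-module. Hence $Z$ is a subquotient
of a sum of copies of $M^\sharp$, and lies in the image. \hfill$\square$

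\section{Quantum integrals of motion}

In this section we compute the commuting Hamiltonians in an arbitrary
representation. We use the non-dynamical gauge, as was done for the spinless
model in \cite{H,AHZ}.

Put $\sY=\Phi^{-1}P\Phi$ and $\sL=\Phi^{-1}L\Phi=\sW\sY$. By (\ref{PhiP}),
$$
\sL_1\sL_2=(\Phi_1\Phi_2)^{-1}L_1\bar R_{21}^{-1}L_2\bar R_{12}^{-1}\,\Phi_1\Phi_2 .
$$
So (\ref{LL}) says that $\sL_1\sL_2$ commutes with $\sR C$. The same is true
of $\sW_1\sW_2$ and, on putting $W=1$, of $\sY_1\sY_2$. Hence
$\sW_1\cdots\sW_k$ preserves the sign component (\ref{sign}). We define an
operator $\sW^{(k)}$ on $\mathrm{Sym}_k$ by
$$
(\Pi_kg)\cdot\sW_1\cdots\sW_k=\Pi_k\,(g\cdot\sW^{(k)}),
$$
and similarly $\sY^{(k)}$ and $\sL^{(k)}=\sW^{(k)}\sY^{(k)}$. For a
$k$-element set $I\subset\{1,\dots,N\}$, let $q_I=(q_i)_{i\in I}$,
$P_I=\prod_{i\in I}P_i$ and
$g_I(z)=\prod_{s=1}^k\prod_{j\notin I}(z_s-q_j)$.

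\begin{theorem}\label{hams}
The elements $H_k=\tr\sL^{(k)}$, $k=1,\dots,N$, commute and are given by
\begin{equation}\label{H}
H_k=\sum_{|I|=k}
\frac{(g_I\cdot\sW^{(k)})(q_I)}{\prod_{i\in I,\,j\notin I}q_{ij}}\;P_I .
\end{equation}
They are algebraically independent in every nonzero representation of $\cL$.
\end{theorem}

Here $H_1=\tr L$. For the shift $z\mapsto z-\gamma$, the numerator in
(\ref{H}) is $\prod_{i\in I,\,j\notin I}(q_{ij}-\gamma)$, and we recover the
rational Ruijsenaars operators.

\medskip\noindent{\it Proof.}
Commutativity follows by the usual argument, cf.\ \cite{M}. The product
$H_kH_l$ is the trace of $\sL_1\cdots\sL_{k+l}$ against the product of two
antisymmetrizers for the action generated by $\sR C$. A permutation
conjugates this product into the one for $H_lH_k$, and it commutes with
$\sL_1\cdots\sL_{k+l}$.

Let $\lambda_i(z)=\Phi_i(z)/\Phi_i(q_i)$ be the Lagrange polynomials. Then
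$f\cdot\sY=\sum_if(q_i)\lambda_i(z)P_i$. Apply $\sY_1\cdots\sY_k$ to
$\Pi_kg$ and move the shifts to the right. A term with a repeated index
evaluates $\Pi_k$ at a point with $z_s-z_t=1$ for some $s<t$, so it
vanishes.

The coefficient of $P_I$ is divisible by $g_I$ and lies in the sign
component. By degree it is a multiple of $\Pi_kg_I$. If we evaluate it at an
ordering of $q_I$, only the term with the same ordering survives, and its
Lagrange factors equal one. Hence
$$
g\cdot\sY^{(k)}=\sum_{|I|=k}\frac{g(q_I)}{g_I(q_I)}\,g_I(z)\,P_I ,
$$
and taking the trace of $\sW^{(k)}\sY^{(k)}$ gives (\ref{H}).

Every proper ideal lies in a primitive one. By Theorem~\ref{reps}, it
therefore suffices to prove independence on $\cQ\otimes M$, with $M\neq0$
admissible. In the notation of the previous section, $X'=X\sW$ gives
$\Delta'_k=\Delta_k\cdot\sW^{(k)}$. So for $y\in\Wh(\cM)$ we have
$$
\Delta'_k(0)\,y=c_k\,(1\cdot\sW^{(k)})(0)\,y .
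$$
By Lemma~\ref{whit}(b), the operator $(1\cdot\sW^{(k)})(0)$ is injective on
$M$.

Up to sign, this operator is an extreme coefficient of the numerator in
(\ref{H}): take the highest degree in the $q_j$ with $j\notin I$, and then
the lowest degree in $q_I$. Hence every coefficient in (\ref{H}) is
injective on $\cQ\otimes M$. The lexicographically leading term in the
shifts of $H_1^{n_1}\cdots H_N^{n_N}$ is thus a nonzero multiple of
$\prod_k(P_1\cdots P_k)^{n_k}$. These monomials are distinct for distinct
$(n_1,\dots,n_N)$, which proves independence. \hfill$\square$

\section{Conclusion}

Up to annihilators, the irreducible representations of the rational
$L$-operator algebra are governed by the Lie algebras $\gl_m$ with $m<N$.
The completely prime primitive ideals quantize the symplectic leaves,
including those of the Krichever--Zabrodin models. The other primitive
ideals include those of the finite-dimensional spin spaces of dimension
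greater than one. As usual for enveloping algebras, we have not classified
infinite-dimensional representations up to isomorphism.

Our results are confined to the rational case. For the hyperbolic algebra of
\cite{AKO} we expect an analogue of (\ref{iso}), with $U(\fp)$ replaced by
its standard quantum deformation, but we have not proved it. The elliptic
algebra of \cite{ACF} is likewise left open.

It would also be useful to compare the quotients attached to the scalar
classes with the quantized quiver varieties of \cite{AH1}, and to find the
joint eigenfunctions of the operators (\ref{H}) for finite-dimensional spin
spaces.

\begin{thebibliography}{99}
{\small
\bibitem{R} S.N.M. Ruijsenaars, Comm. Math. Phys. 110 (1987) 191.
\bibitem{AF} G.E. Arutyunov and S.A. Frolov, Quantum dynamical $R$-matrices
and quantum Frobenius group, Comm. Math. Phys. 191 (1998) 15; q-alg/9610009.
\bibitem{KZ} I. Krichever and A. Zabrodin, Russian Math. Surveys 50 (1995)
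1101; hep-th/9505039.
\bibitem{ACF} G.E. Arutyunov, L.O. Chekhov and S.A. Frolov, $R$-matrix
quantization of the elliptic Ruijsenaars--Schneider model, q-alg/9612032.
\bibitem{AKO} G. Arutyunov, R. Klabbers and E. Olivucci, JHEP 05 (2019) 069;
arXiv:1902.06755.
\bibitem{AF2} G.E. Arutyunov and S.A. Frolov, J. Phys. A31 (1998) 4203.
\bibitem{Resh} N. Reshetikhin, Lett. Math. Phys. 63 (2003) 55.
\bibitem{AH1} G. Arutyunov and L. Hardi, Quantized quiver varieties and the
quantum spin Ruijsenaars--Schneider model, arXiv:2508.07862.
\bibitem{AHK} G. Arutyunov, L. Hardi and R. Klabbers, Quantum trigonometric
spin Ruijsenaars--Schneider models from $K$-theoretic Coulomb branches,
arXiv:2607.28043.
\bibitem{AH2} G. Arutyunov and L. Hardi, Elliptic spin
Ruijsenaars--Schneider integrable models from 5d $\mathcal N=1$ gauge
theories, arXiv:2608.17837.
\bibitem{K} A. Kalmykov, Yangians, mirabolic subalgebras, and Whittaker
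vectors, SIGMA 21 (2025) 025; arXiv:2310.06669.
\bibitem{HL} T.J. Hodges and T. Levasseur, J. Algebra 168 (1994) 455.
\bibitem{J} A. Joseph, J. Algebra 169 (1994) 441.
\bibitem{G2} S. Gelaki, Twisting of affine algebraic groups, II,
arXiv:2009.07760.
\bibitem{BGe} K.A. Brown and S. Gelaki, Twisted unipotent groups,
arXiv:2407.07005.
\bibitem{EH} R. Endelman and T.J. Hodges, Lett. Math. Phys. 52 (2000) 225.
\bibitem{Mol} A. Molev, Yangians and Classical Lie Algebras, AMS, 2007.
\bibitem{G3} S. Gelaki, Twisting of affine algebraic groups, III,
arXiv:2610.29948.
\bibitem{KL} G.R. Krause and T.H. Lenagan, Growth of Algebras and
Gelfand--Kirillov Dimension, revised edition, AMS, 2000.
\bibitem{GW} K.R. Goodearl and R.B. Warfield, An Introduction to
Noncommutative Noetherian Rings, 2nd edition, Cambridge University Press,
2004.
\bibitem{BG} K.A. Brown and K.R. Goodearl, Lectures on Algebraic Quantum
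Groups, Birkh\"auser, 2002.
\bibitem{Mo1} C. M{\oe}glin, J. Math. Pures Appl. 59 (1980) 265.
\bibitem{BZ} I.N. Bernstein and A.V. Zelevinsky, Russian Math. Surveys 31:3
(1976) 1.
\bibitem{Mo2} C. M{\oe}glin, J. Algebra 106 (1987) 287.
\bibitem{Du} M. Duflo, Ann. of Math. 105 (1977) 107.
\bibitem{Bo} W. Borho, Invent. Math. 40 (1977) 143.
\bibitem{BJ} W. Borho and J.C. Jantzen, Invent. Math. 39 (1977) 1.
\bibitem{Ko} B. Kostant, Invent. Math. 48 (1978) 101.
\bibitem{H} K. Hasegawa, Comm. Math. Phys. 187 (1997) 289.
\bibitem{AHZ} A. Antonov, K. Hasegawa and A. Zabrodin, Nucl. Phys. B503
(1997) 747.
\bibitem{M} J.M. Maillet, Phys. Lett. B245 (1990) 480.
}
\end{thebibliography}
\end{document}
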